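\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\Hs}{\mathrm{H}}
\newcommand{\Ws}{\mathrm{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pa}{\partial}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{lem}[Theo]{Lemma}
\newtheorem{Propo}[Theo]{Proposition}
\newtheorem{definition}[Theo]{Definition}
\newtheorem{remark}[Theo]{Remark}

\begin{document}

\begin{center}
{\Large On a heat kernel approximation of reaction-cross diffusion systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We give a short proof of the theorem of Desvillettes, Lepoutre, Moussa and Trescases on global weak solutions for two populations coupled by a convex and a concave cross diffusion rate. The Laplacian is replaced by a difference quotient of the Neumann heat semigroup. The system then becomes an ordinary differential equation in $\Lp^\infty$ which keeps both the duality and the entropy estimates, and compactness follows from an eigenfunction expansion.
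\end{abstract}

\section{Introduction}

\subsection{The system}

We consider two nonnegative densities $u_1,u_2$ on a bounded open set $\Omega\subset\R^d$, $d\ge1$, governed by
\begin{align}
\label{eq:u1}\pa_t u_1-\Delta\big[u_1(d_1+u_2^{\gamma_2})\big]&=u_1(\rho_1-u_1^{s_{11}}-u_2^{s_{12}})&&\text{on }\R_+\times\Omega,\\
\label{eq:u2}\pa_t u_2-\Delta\big[u_2(d_2+u_1^{\gamma_1})\big]&=u_2(\rho_2-u_2^{s_{22}}-u_1^{s_{21}})&&\text{on }\R_+\times\Omega,\\
\label{eq:bc}\pa_nu_1=\pa_nu_2&=0&&\text{on }\R_+\times\pa\Omega.
\end{align}
With $U=(u_1,u_2)$, we abbreviate \eqref{eq:u1}--\eqref{eq:u2} as $\pa_tU-\Delta[A(U)]=R(U)$. This defines the maps $A=(A_1,A_2)$ and $R=(R_1,R_2)$ on $\R_+^2$.
\medskip

When all exponents equal $1$, this is the model of Shigesada, Kawasaki and Teramoto \cite{SKT} without self-diffusion, for which Chen and J\"ungel \cite{CJ} built global weak solutions by means of an entropy. Concave rates were treated in \cite{DLM}, where the entropy is combined with the duality estimate of Pierre and Schmitt \cite{PS}. The convex/concave case $\gamma_2>1$, $\gamma_1\gamma_2<1$ is the main theorem of \cite{DLMT}.

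The formal estimates are short, and most of the work in \cite{DLMT} goes into an approximation which respects them. It is an implicit time discretization. Each step is solved with the Leray--Schauder theorem, elliptic $\Ws^{2,p}$ and $\Lp^\infty$ estimates, and a proof that $A$ is a homeomorphism of $\R_+^2$. The limit is then taken with two variants of the Aubin--Lions lemma. The extension to several species by Lepoutre and Moussa \cite{LM} rests on the same scheme.
\medskip

Other approximations have been proposed since. For linear rates with self-diffusion and no reaction, Daus, Desvillettes and Dietert \cite{DDD} discretize the one-dimensional torus and obtain an ordinary differential equation. Dietert and Moussa \cite{DM} mollify the rates. This preserves general entropies, but on a domain with boundary it loses the Laplace structure on which duality relies. The work closest to ours is that of Galiano and Velasco \cite{GV1,GV2}, who replace $\Delta$ by a nonlocal operator with a convolution kernel. For linear rates with self-diffusion and data in $\Lp^\infty\cap\mathrm{BV}$, they recover the local system from entropy and duality estimates, the compactness theorem of \cite{BBM} and a compensated compactness lemma. Nonlocal systems with superlinear rates are studied in \cite{HJP} through discrete chain rules.
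\medskip

We also use a nonlocal operator, namely
\[
L_\ep:=\frac{e^{\ep\Delta}-\mathrm{Id}}{\ep},
\]
where $e^{\ep\Delta}$ is the Neumann heat semigroup. Two observations make the proof short.

First, $e^{\ep\Delta}$ is at once an averaging operator with a bounded kernel and a function of the Neumann Laplacian. The first property gives global positive solutions from the Cauchy--Lipschitz theorem. The second takes care of the boundary condition, of the rough initial data and of compactness.

Second, the entropy dissipation has a two-point form (Lemma \ref{lem:two}), obtained by integrating the usual pointwise computation along a segment in the entropy variables. It is therefore inherited by $L_\ep$.

We thus need no topological fixed point, no inversion of $A$, no $\Ws^{2,p}$ theory and no Aubin--Lions lemma. Apart from elementary analysis, we only use the classical facts \textbf{K1}--\textbf{K2} on the linear heat equation stated in Section \ref{sec:scheme}.
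\medskip

Several ingredients are borrowed. The entropy, the time-integrated form of the duality argument and the interpolation of the reaction terms come from \cite{DLMT}; we prove what we need of them. The positivity argument is as in \cite{DDD}. Segments in entropy variables were used by Tadmor \cite{Tad} for conservation laws, and related discrete chain rules appear in \cite{JZ}. The quadratic forms of the operators $L_\ep$ are standard in the theory of Dirichlet forms \cite{FOT}.

\subsection{Assumptions}

The following assumptions, those of \cite{DLMT}, are in force throughout and are denoted by (\textbf{H}).
\begin{itemize}
\item[\textbf{H1}] $\Omega$ is a bounded open set of class $\mathscr{C}^2$, and all the coefficients $d_i,\rho_i,\gamma_i,s_{ij}$ are positive.
\item[\textbf{H2}] $\gamma_2>1$ and $\gamma_1\gamma_2<1$.
\item[\textbf{H3}] $s_{11}<1$, $s_{12}<\gamma_2+s_{22}/2$ and $s_{21}<2$.
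\item[\textbf{H4}] The initial datum $U^{in}=(u_1^{in},u_2^{in})$ is nonnegative and lies in $(\Lp^1\cap\Hs^{-1}_m)(\Omega)\times(\Lp^{\gamma_2}\cap\Hs^{-1}_m)(\Omega)$.
\end{itemize}

\subsection{Notations}

We write $Q_T:=(0,T)\times\Omega$, and $\|\cdot\|_p$ for the $\Lp^p$ norm in the space variables. The functions of $\mathscr{C}^2(\overline\Omega)$ with zero normal derivative form the space $\mathscr{C}^2_\nu(\overline\Omega)$. The space $\Hs^{-1}_m(\Omega)$ is the dual of the zero-mean functions of $\Hs^1(\Omega)$. Thus $f\in\Lp^1\cap\Hs^{-1}_m$ satisfies $|\int_\Omega f\varphi|\le\|f\|_{\Hs^{-1}_m}\|\varphi\|_{\Hs^1}$ for every bounded $\varphi\in\Hs^1(\Omega)$ of zero mean. We set
\[
\cN:=1+\sum_{i=1}^2\big(\|u_i^{in}\|_1+\|u_i^{in}\|_{\Hs^{-1}_m}\big).
\]
The positive constants $c,C,C_0$ depend only on $\Omega$ and the coefficients, while $C_T$ may also depend on $T$ and $U^{in}$. None of them depends on $\ep$.

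\subsection{Main result}

\begin{definition}[Very weak solution]\label{def:weak}
A pair $U$ of nonnegative functions of $\Lp^1_{\mathrm{loc}}(\R_+;\Lp^1(\Omega))$ is a very weak solution of \eqref{eq:u1}--\eqref{eq:bc} with initial datum $U^{in}$ if
\begin{equation}\label{eq:integ}
u_1(u_1^{s_{11}}+u_2^{s_{12}}+u_2^{\gamma_2})+u_2(u_1^{s_{21}}+u_2^{s_{22}}+u_1^{\gamma_1})\in\Lp^1_{\mathrm{loc}}(\R_+;\Lp^1(\Omega))
\end{equation}
and if, for $i=1,2$ and all $\psi\in\mathscr{C}^1_c(\R_+;\mathscr{C}^2_\nu(\overline\Omega))$,
\begin{equation}\label{eq:weak}
-\int_\Omega u_i^{in}\psi(0)=\int_0^\infty\!\!\int_\Omega\Big(u_i\,\pa_t\psi+A_i(U)\,\Delta\psi+R_i(U)\,\psi\Big).
\end{equation}
\end{definition}

Our aim is to prove the following statement, which is Theorem 1.2 of \cite{DLMT}.

\begin{Theo}[\textbf{H}]\label{th:main}
System \eqref{eq:u1}--\eqref{eq:bc} has a very weak solution $U$ with initial datum $U^{in}$ such that, for all $T>0$,
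\begin{gather}
\label{es:dual}\int_{Q_T}(u_1+u_2)\,(u_1^{\gamma_1}u_2+u_2^{\gamma_2}u_1+u_1+u_2)\le D_T,\\
\label{es:mass}\sup_{t\in[0,T]}\|u_i(t)\|_1\le e^{\rho_iT}\|u_i^{in}\|_1\qquad(i=1,2),
\end{gather}
and
\begin{multline}\label{es:ent}
\sup_{t\in[0,T]}\int_\Omega u_2(t)^{\gamma_2}+\int_{Q_T}u_2^{\gamma_2}(u_1^{s_{21}}+u_2^{s_{22}})\\
+\int_{Q_T}\Big\{|\nabla u_1^{\gamma_1/2}|^2+|\nabla u_2^{\gamma_2/2}|^2+\big|\nabla\sqrt{u_1^{\gamma_1}u_2^{\gamma_2}}\big|^2\Big\}
\le K_T\big(1+\|u_1^{in}\|_1+\|u_2^{in}\|_{\gamma_2}^{\gamma_2}\big).
\end{multline}
Here $K_T=Ce^{\rho_1T}$. The constant $D_T$ is continuous and nondecreasing in $T$, and otherwise depends only on $\Omega$, the coefficients and $\cN$.
\end{Theo}

\begin{remark}
In the statement of \cite{DLMT}, the dependence of $D_T$ on the datum is written with the $\Hs^{-1}_m$ norm alone. It has to be read as including the mass, as it does in Theorem 2.2 of that paper, from which the bound is deduced there. Indeed, the constant data $(n,0)$ vanish in $\Hs^{-1}_m$. For these data \eqref{es:mass} forces $u_2=0$, and \eqref{eq:weak}, tested with a cutoff in time, gives $n\le C\int_{Q_1}(1+u_1^2)\le C(1+D_1)$.
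\end{remark}

\subsection{Structure of the paper}

The scheme is solved in Section \ref{sec:scheme}, together with the mass and duality estimates. Section \ref{sec:entropy} contains the entropy estimate, and Section \ref{sec:global} the proof of Theorem \ref{th:main}. A few spectral properties of $L_\ep$ are checked in the Appendix, which uses only \textbf{K1}--\textbf{K2}.

\section{Nonlocal scheme}\label{sec:scheme}

Let $P_t=e^{t\Delta}$, $t>0$, be the Neumann heat semigroup of $\Omega$. We recall two classical facts (see \cite[Chapters 1--3]{Dav} or \cite[Chapters 4 and 6]{Ouh}).
\begin{itemize}
\item[\textbf{K1}] $P_tf(x)=\int_\Omega p_t(x,y)f(y)\,\dd y$, where for each $t>0$ the kernel $p_t$ is bounded, nonnegative and symmetric, with $\int_\Omega p_t(x,y)\,\dd y=1$.
\item[\textbf{K2}] $\Lp^2(\Omega)$ has an orthonormal basis $(e_k)_{k\ge0}$ of Neumann eigenfunctions of $-\Delta$, with eigenvalues $0\le\lambda_k\uparrow\infty$, and $P_te_k=e^{-t\lambda_k}e_k$. For $f\in\Lp^2(\Omega)$ and $\hat f_k:=\int_\Omega fe_k$, we have $\|\nabla f\|_2^2=\sum_k\lambda_k\hat f_k^2$, both sides being infinite if $f\notin\Hs^1(\Omega)$.
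\end{itemize}
In particular $P_t$ is a contraction of every $\Lp^p$, preserves integrals, and maps $\Lp^1$ into $\Lp^\infty$. Each $e_k=e^{\lambda_k}P_1e_k$ is therefore bounded.

The operator $L_\ep=(P_\ep-\mathrm{Id})/\ep$ is symmetric, and \textbf{K1} gives, for $f,g\in\Lp^2(\Omega)$,
\begin{equation}\label{eq:ibp}
-\int_\Omega g\,L_\ep f=\frac1{2\ep}\iint_{\Omega\times\Omega}p_\ep(x,y)\,\big(f(y)-f(x)\big)\big(g(y)-g(x)\big)\,\dd x\,\dd y.
\end{equation}
We denote by $\cE_\ep(f)$ this quantity for $g=f$. For $\ep\in(0,1]$, the scheme reads
\begin{equation}\label{eq:scheme}
\pa_tU^\ep=L_\ep[A(U^\ep)]+R(U^\ep),\qquad u_i^\ep(0)=P_\ep u_i^{in}+\ep\quad(i=1,2).
\end{equation}

\begin{Theo}[\textbf{H}]\label{th:scheme}
Problem \eqref{eq:scheme} has a solution $U^\ep\in\mathscr{C}^1(\R_+;\Lp^\infty(\Omega)^2)$ whose components have a positive lower bound on each $Q_T$. It satisfies \eqref{es:dual}, with $D_T$ as in Theorem \ref{th:main} and independent of $\ep$, and
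\begin{equation}\label{es:massep}
\|u_i^\ep(t)\|_1\le e^{\rho_it}\big(\|u_i^{in}\|_1+\ep|\Omega|\big)\qquad(t\ge0,\ i=1,2).
\end{equation}
\end{Theo}

The proof occupies the rest of this section. We drop the superscript $\ep$ on $U$.

\subsection{Local existence for the scheme}

For $m>1$, let $\mathcal{O}_m$ be the set of pairs in $\Lp^\infty(\Omega)^2$ with values in $[1/m,m]^2$. The union of these sets is open and contains $U(0)$. The right-hand side of \eqref{eq:scheme} is bounded and Lipschitz on each of them, because $A$ and $R$ are smooth on $(0,\infty)^2$ and $L_\ep$ is bounded on $\Lp^\infty$. The Cauchy--Lipschitz theorem provides a maximal solution on some interval $[0,T^*)$, and $T^*=\infty$ if this solution stays in a single $\mathcal{O}_m$ on every bounded subinterval of $[0,T^*)$.

\subsection{Estimates for the scheme}

Since $\int_\Omega L_\ep f=0$ and $R_i(U)\le\rho_iu_i$, estimate \eqref{es:massep} holds on $[0,T^*)$.
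\medskip

We turn to the duality estimate. Set $\rho:=\max(\rho_1,\rho_2)$ and
\[
z:=u_1+u_2,\qquad a:=A_1(U)+A_2(U),\qquad S(t):=\int_0^te^{-\rho r}a(r)\,\dd r.
\]
Adding the two equations gives $\pa_t(e^{-\rho t}z)\le e^{-\rho t}L_\ep a$, hence
\begin{equation}\label{eq:S}
e^{-\rho t}z(t)-L_\ep S(t)\le z(0).
\end{equation}
Fix $T<T^*$. We multiply \eqref{eq:S} by $\pa_tS=e^{-\rho t}a\ge0$ and integrate over $Q_T$. With $\varphi:=P_\ep S(T)$, the symmetry of $L_\ep$ and $P_\ep$ yields
\[
e^{-2\rho T}\int_{Q_T}za+\frac12\cE_\ep(S(T))\le\int_\Omega z(0)S(T)=\int_\Omega(u_1^{in}+u_2^{in}+2\ep)\,\varphi.
\]
The function $\varphi$ is bounded, $\|\varphi\|_1\le\int_{Q_T}a$, and $\|\nabla\varphi\|_2^2\le\cE_\ep(S(T))$ by Lemma \ref{lem:heat}(i). We separate $\varphi$ from its mean and use the Poincar\'e--Wirtinger inequality on each of the finitely many components of $\Omega$. The right-hand side is then at most
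\[
C\cN\|\varphi\|_{\Hs^1}\le C\cN\big(\|\nabla\varphi\|_2+\|\varphi\|_1\big)\le C\cN\Big(\cE_\ep(S(T))^{1/2}+\int_{Q_T}a\Big).
\]
By Young's inequality, there is a constant $C_0$ such that
\[
\int_{Q_T}za\le\frac M2\Big(\cN+\int_{Q_T}a\Big),\qquad M:=C_0\,e^{2\rho T}\cN.
\]
Let $\omega(M):=A_1(M,M)+A_2(M,M)$. Distinguishing $z>M$ from $z\le M$, we see that $a\le za/M+\omega(M)$. The term in $za$ is absorbed by the left-hand side, and
\begin{equation}\label{es:za}
\int_{Q_T}za\le M\big(\cN+T|\Omega|\,\omega(M)\big).
\end{equation}
This gives \eqref{es:dual}, with $D_T$ equal to the right-hand side of \eqref{es:za} divided by $\min(1,d_1,d_2)$.

\subsection{End of the proof of Theorem \ref{th:scheme}}

Suppose that $T^*<\infty$. By \eqref{es:za} and the inequality $a\le za+\omega(1)$, the function $a$ is integrable on $Q_{T^*}$. As $S\ge0$, inequality \eqref{eq:S} gives
\[
e^{-\rho t}z(t)\le z(0)+\ep^{-1}P_\ep S(t)\le\|z(0)\|_\infty+\ep^{-1}\|p_\ep\|_\infty\int_{Q_{T^*}}a,
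\]
so that $U$ is bounded on $Q_{T^*}$. Consequently $\pa_tu_i\ge-\ep^{-1}A_i(U)+R_i(U)\ge-\Lambda u_i$ for some constant $\Lambda>0$, and $u_i\ge\ep e^{-\Lambda T^*}$. The solution thus stays in a single $\mathcal{O}_m$, which contradicts the maximality of $T^*$. \qed

\section{The entropy estimate for the scheme}\label{sec:entropy}

For $X=(x_1,x_2)\in\R_+^2$, we define
\[
\Phi(X):=\frac{\gamma_1x_1-x_1^{\gamma_1}}{1-\gamma_1}+\frac{x_2^{\gamma_2}}{\gamma_2-1},\qquad
F(X):=\Big(x_1^{\gamma_1/2},\ x_2^{\gamma_2/2},\ x_1^{\gamma_1/2}x_2^{\gamma_2/2}\Big).
\]
With $\alpha:=\gamma_1/(1-\gamma_1)>0$ and $\beta:=\gamma_2/(\gamma_2-1)>1$, we have on $(0,\infty)^2$
\begin{equation}\label{eq:Phi}
\nabla\Phi(X)=\big(\alpha(1-x_1^{\gamma_1-1}),\ \beta x_2^{\gamma_2-1}\big),\qquad
-1\le\Phi(X)-\frac{x_2^{\gamma_2}}{\gamma_2-1}\le\alpha x_1 .
\end{equation}
The lower bound is the concavity inequality $x_1^{\gamma_1}\le\gamma_1x_1+1-\gamma_1$.

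\subsection{A two-point inequality}

\begin{lem}[\textbf{H}]\label{lem:two}
There is $c>0$ such that, for all $X,Y\in(0,\infty)^2$,
\[
\big\langle\nabla\Phi(Y)-\nabla\Phi(X),\,A(Y)-A(X)\big\rangle\ge c\,|F(Y)-F(X)|^2.
\]
\end{lem}

\begin{proof}
We join $X$ to $Y$ by the smooth path $V=(v_1,v_2):[0,1]\to(0,\infty)^2$ given by
\[
v_i(r)^{\gamma_i-1}=(1-r)\,x_i^{\gamma_i-1}+r\,y_i^{\gamma_i-1}.
\]
Along this path $\nabla\Phi(V)$ is affine in $r$, so its derivative is the constant vector $\nabla\Phi(Y)-\nabla\Phi(X)$. The left-hand side of the lemma therefore equals $\int_0^1G\,\dd r$, where $G:=\langle[\nabla\Phi(V)]',[A(V)]'\rangle$.

Put $\xi_i:=v_i'/v_i$. For $\{i,j\}=\{1,2\}$ we have
\[
[\pa_i\Phi(V)]'=\gamma_iv_i^{\gamma_i-1}\xi_i,\qquad [A_i(V)]'=d_iv_i\xi_i+v_iv_j^{\gamma_j}(\xi_i+\gamma_j\xi_j).
\]
We compare the two expressions
\begin{align*}
G&=\sum_{i=1}^2d_i\gamma_i\,v_i^{\gamma_i}\xi_i^2+v_1^{\gamma_1}v_2^{\gamma_2}\big(\gamma_1\xi_1^2+2\gamma_1\gamma_2\,\xi_1\xi_2+\gamma_2\xi_2^2\big),\\
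4\,\big|[F(V)]'\big|^2&=\sum_{i=1}^2\gamma_i^2\,v_i^{\gamma_i}\xi_i^2+v_1^{\gamma_1}v_2^{\gamma_2}\big(\gamma_1\xi_1+\gamma_2\xi_2\big)^2.
\end{align*}
The quadratic form in parentheses in the first line has determinant $\gamma_1\gamma_2(1-\gamma_1\gamma_2)>0$, so it is positive definite. Hence $G\ge c\,|[F(V)]'|^2$. We conclude with the Cauchy--Schwarz inequality $\int_0^1|[F(V)]'|^2\,\dd r\ge|F(Y)-F(X)|^2$.
\end{proof}

\subsection{The entropy inequality}

\begin{Propo}[\textbf{H}]\label{prop:ent}
For all $T>0$, the solution $U=U^\ep$ of \eqref{eq:scheme} satisfies
\begin{multline}\label{es:entep}
\sup_{t\in[0,T]}\int_\Omega u_2(t)^{\gamma_2}+\int_{Q_T}u_2^{\gamma_2}(u_1^{s_{21}}+u_2^{s_{22}})+\sum_{j=1}^3\int_0^T\cE_\ep(F_j(U))\\
\le Ce^{\rho_1T}\big(1+\|u_1^{in}\|_1+\|u_2^{in}\|_{\gamma_2}^{\gamma_2}\big).
\end{multline}
\end{Propo}

\begin{proof}
On each $Q_T$, the values of $U$ lie in a compact subset of $(0,\infty)^2$, so the chain rule applies. Formula \eqref{eq:ibp} and Lemma \ref{lem:two}, with $X=U(t,x)$ and $Y=U(t,y)$, give
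\[
\frac{\dd}{\dd t}\int_\Omega\Phi(U)+c\sum_{j=1}^3\cE_\ep(F_j(U))\le\int_\Omega\langle\nabla\Phi(U),R(U)\rangle .
\]
The integrand on the right is
\[
\alpha\,(u_1-u_1^{\gamma_1})(\rho_1-u_1^{s_{11}}-u_2^{s_{12}})+\beta\,u_2^{\gamma_2}(\rho_2-u_2^{s_{22}}-u_1^{s_{21}}).
\]
Where $u_1\ge1$, we have $0\le u_1-u_1^{\gamma_1}\le u_1$, and the first term is at most $\alpha\rho_1u_1$. Where $u_1<1$, we have $-1\le u_1-u_1^{\gamma_1}\le0$, and it is at most $\alpha(1+u_2^{s_{12}})$. Since $s_{12}$ and $\gamma_2$ are smaller than $\gamma_2+s_{22}$, we also have
\[
\alpha u_2^{s_{12}}+\beta\rho_2u_2^{\gamma_2}\le C+(\beta-1)u_2^{\gamma_2+s_{22}}.
\]
Altogether,
\[
\frac{\dd}{\dd t}\int_\Omega\Phi(U)+c\sum_{j=1}^3\cE_\ep(F_j(U))+\int_\Omega u_2^{\gamma_2}(u_1^{s_{21}}+u_2^{s_{22}})\le C\int_\Omega(1+u_1).
\]
We integrate in time. By \eqref{es:massep}, the right-hand side contributes at most $Ce^{\rho_1T}(1+\|u_1^{in}\|_1)$. As $P_\ep$ contracts $\Lp^1$ and $\Lp^{\gamma_2}$, the upper bound in \eqref{eq:Phi} gives $\int_\Omega\Phi(U(0))\le C(1+\|u_1^{in}\|_1+\|u_2^{in}\|_{\gamma_2}^{\gamma_2})$. The lower bound in \eqref{eq:Phi} then yields \eqref{es:entep}.
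\end{proof}

\section{Global weak solutions}\label{sec:global}

\subsection{Uniform integrability}

\begin{lem}[\textbf{H}]\label{lem:ui}
There is $q>1$ such that $U^\ep$, $A(U^\ep)$ and $R(U^\ep)$ are bounded in $\Lp^q(Q_T)^2$ uniformly in $\ep$, for every $T>0$. The expression in \eqref{eq:integ}, evaluated at $U^\ep$, is likewise bounded in $\Lp^q(Q_T)$.
\end{lem}

\begin{proof}
By \eqref{es:dual} and \eqref{es:entep}, the function
\[
W:=1+u_1^2+u_2^2+u_2^{\gamma_2}\big(u_1^2+u_1^{s_{21}}+u_2^{s_{22}}\big),
\]
evaluated at $U^\ep$, satisfies $\int_{Q_T}W\le C_T$. Let $\sigma:=\max(\gamma_2,s_{12})$, so that $\gamma_2\le\sigma<\gamma_2+s_{22}/2$. We have
\begin{gather*}
u_i\le W^{\frac12},\qquad u_1^{1+s_{11}}\le W^{\frac{1+s_{11}}2},\qquad u_2u_1^{\gamma_1}\le W^{\frac{1+\gamma_1}2},\qquad u_2^{1+s_{22}}\le W^{\frac{1+s_{22}}{\gamma_2+s_{22}}},\\
u_2u_1^{s_{21}}=(u_2^{\gamma_2}u_1^{s_{21}})^{\frac1{\gamma_2}}\,u_1^{s_{21}(1-\frac1{\gamma_2})}\le W^{\frac1{\gamma_2}+\frac{s_{21}}2(1-\frac1{\gamma_2})},\\
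u_1u_2^{\sigma}=(u_1^2u_2^{\gamma_2})^{\frac12}\,u_2^{\sigma-\frac{\gamma_2}2}\le W^{\frac12+\frac{\sigma-\gamma_2/2}{\gamma_2+s_{22}}}.
\end{gather*}
The remaining monomials $u_1u_2^{\gamma_2}$ and $u_1u_2^{s_{12}}$ are at most $u_1+u_1u_2^\sigma$. By \textbf{H2}--\textbf{H3}, all the exponents of $W$ above are smaller than $1$. Since $W\ge1$, we may take for $1/q$ the largest of them.
\end{proof}

\subsection{Compactness}

\begin{Propo}[\textbf{H}]\label{prop:comp}
If $\ep_n\to0$, the sequence $(U^{\ep_n})_n$ is relatively compact in $\Lp^1(Q_T)^2$ for every $T>0$.
\end{Propo}

\begin{proof}
Fix $i$, and write $u:=u_i^\ep$ and $\gamma:=\gamma_i$. By \eqref{es:dual} and \eqref{es:entep},
\[
\int_{Q_T}u^2+\int_0^T\cE_\ep(u^{\gamma/2})\le C_T.
\]

\emph{Step 1. The function $u$ is close to $P_\delta u$.} For each $\eta>0$, there is $B_\eta$ such that
\[
|v-w|\le\eta\,(1+v^2+w^2)+B_\eta\,(v^{\gamma/2}-w^{\gamma/2})^2\qquad\text{for all }v,w\ge0.
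\]
Indeed, the set where $|v-w|\ge\eta(1+v^2+w^2)$ is compact and does not meet the diagonal. For $\ep\le\delta$, Lemma \ref{lem:heat}(i) gives $\cE_\delta\le\cE_\ep$. Using \textbf{K1}, we deduce that
\begin{align*}
\|u-P_\delta u\|_{\Lp^1(Q_T)}&\le\int_0^T\!\!\iint_{\Omega\times\Omega}p_\delta(x,y)\,|u(t,x)-u(t,y)|\,\dd x\,\dd y\,\dd t\\
&\le\eta\int_{Q_T}(1+2u^2)+2\delta B_\eta\int_0^T\cE_\delta(u^{\gamma/2})\le C_T(\eta+\delta B_\eta).
\end{align*}

\emph{Step 2. For fixed $\delta$, the family $(P_\delta u_i^\ep)_\ep$ is relatively compact in $\Lp^2(Q_T)$.} Testing \eqref{eq:scheme} with $e_k$ gives
\[
\frac{\dd}{\dd t}\hat u_k=-\frac{1-e^{-\ep\lambda_k}}{\ep}\int_\Omega A_i(U^\ep)\,e_k+\int_\Omega R_i(U^\ep)\,e_k.
\]
The fraction lies in $[0,\lambda_k]$ and $e_k$ is bounded. By Lemma \ref{lem:ui}, each $\hat u_k$ is thus bounded in $\Ws^{1,1}(0,T)$ uniformly in $\ep$, and this space embeds compactly in $\Lp^2(0,T)$. The claim follows, because the tails of the expansion are uniformly small:
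\[
\Big\|P_\delta u-\sum_{k<K}e^{-\delta\lambda_k}\hat u_ke_k\Big\|_{\Lp^2(Q_T)}\le e^{-\delta\lambda_K}\|u\|_{\Lp^2(Q_T)}.
\]

To conclude, we choose first $\eta$ and then $\delta$ small. All but finitely many terms of $(u_i^{\ep_n})_n$ then lie as close as we wish to a relatively compact subset of $\Lp^1(Q_T)$. The sequence is therefore totally bounded.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition \ref{prop:comp} and a diagonal extraction, there is a sequence $\ep\to0$ along which $U^\ep$ converges almost everywhere on $\R_+\times\Omega$ to some $U\ge0$. Lemma \ref{lem:ui} and Fatou's lemma give \eqref{eq:integ}. Fix $p\in(1,q)$. By Vitali's theorem, $U^\ep$, $A(U^\ep)$ and $R(U^\ep)$ converge to $U$, $A(U)$ and $R(U)$ in $\Lp^p(Q_T)^2$, for every $T$.
\medskip

\emph{The equation.} For $\psi\in\mathscr{C}^1_c(\R_+;\mathscr{C}^2_\nu(\overline\Omega))$, the scheme gives
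\[
-\int_\Omega u_i^{in}\,P_\ep\psi(0)-\ep\int_\Omega\psi(0)=\int_0^\infty\!\!\int_\Omega\Big(u_i^\ep\,\pa_t\psi+A_i(U^\ep)\,L_\ep\psi+R_i(U^\ep)\,\psi\Big).
\]
By Lemma \ref{lem:heat}(ii), $L_\ep\psi$ is uniformly bounded and tends to $\Delta\psi$ in $\Lp^2(\Omega)$ at each time. It therefore converges in $\Lp^{p/(p-1)}(Q_T)$. The same bound shows that $P_\ep\psi(0)=\psi(0)+\ep L_\ep\psi(0)$ tends to $\psi(0)$ in $\Lp^\infty(\Omega)$. Letting $\ep\to0$, we obtain \eqref{eq:weak}.
\medskip

\emph{The estimates.} Outside a null set of times, $U^\ep(t)\to U(t)$ almost everywhere on $\Omega$; on this null set we redefine $U(t):=0$. Fatou's lemma gives \eqref{es:dual} and, from \eqref{es:massep}, estimate \eqref{es:mass}. It also bounds each of the first two terms of \eqref{es:ent} by the lower limit of the corresponding term of \eqref{es:entep}.

It remains to treat the gradients. Note that $F_j(U)\in\Lp^2(Q_T)$, since $|F(U)|^2\le2(1+u_1)(1+u_2^{\gamma_2})$. For fixed $\delta>0$, Fatou's lemma in the double integral \eqref{eq:ibp} and Lemma \ref{lem:heat}(i) give
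\[
\int_0^T\cE_\delta(F_j(U))\le\liminf_{\ep\to0}\int_0^T\cE_\delta(F_j(U^\ep))\le\liminf_{\ep\to0}\int_0^T\cE_\ep(F_j(U^\ep)).
\]
As $\delta\downarrow0$, the left-hand side increases to $\int_{Q_T}|\nabla F_j(U)|^2$, by the same lemma. Adding these bounds, we deduce \eqref{es:ent} from \eqref{es:entep}.
\end{proof}

\section{Appendix: heat kernel estimates}

\begin{lem}\label{lem:heat}
\begin{itemize}
\item[(i)] If $f\in\Lp^2(\Omega)$ and $0<\ep\le\delta$, then $\|\nabla P_\delta f\|_2^2\le\cE_\delta(f)\le\cE_\ep(f)$. Moreover, $\cE_\delta(f)$ increases to $\|\nabla f\|_2^2\in[0,\infty]$ as $\delta\downarrow0$.
\item[(ii)] If $\psi\in\mathscr{C}^2_\nu(\overline\Omega)$, then $\|L_\ep\psi\|_\infty\le\|\Delta\psi\|_\infty$, and $L_\ep\psi\to\Delta\psi$ in $\Lp^2(\Omega)$ as $\ep\to0$.
\end{itemize}
\end{lem}

\begin{proof}
By \textbf{K2}, we have $-L_\delta e_k=\mu_k(\delta)e_k$, where
\[
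\mu_k(\delta):=\frac{1-e^{-\delta\lambda_k}}{\delta}=\lambda_k\int_0^1e^{-r\delta\lambda_k}\,\dd r.
\]
This number is at least $\lambda_ke^{-2\delta\lambda_k}$, and it increases to $\lambda_k$ as $\delta\downarrow0$. Since $\cE_\delta(f)=\sum_k\mu_k(\delta)\hat f_k^2$ and $\|\nabla P_\delta f\|_2^2=\sum_k\lambda_ke^{-2\delta\lambda_k}\hat f_k^2$, we get (i).

For (ii), Green's formula and the condition $\pa_n\psi=0$ give $\int_\Omega e_k\Delta\psi=-\lambda_k\hat\psi_k$. Comparing coefficients, we find
\[
L_\ep\psi=\int_0^1P_{r\ep}\Delta\psi\,\dd r.
\]
Both claims follow, because $P_t$ contracts $\Lp^\infty$ and tends strongly to the identity in $\Lp^2$ as $t\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBM} J.~Bourgain, H.~Brezis and P.~Mironescu. Another look at Sobolev spaces. In \emph{Optimal Control and Partial Differential Equations}, 439--455. IOS Press, 2001.

\bibitem{CJ} L.~Chen and A.~J\"ungel. Analysis of a parabolic cross-diffusion population model without self-diffusion. \emph{J. Differential Equations}, 224:39--59, 2006.

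\bibitem{DDD} E.~S.~Daus, L.~Desvillettes and H.~Dietert. About the entropic structure of detailed balanced multi-species cross-diffusion equations. \emph{J. Differential Equations}, 266:3861--3882, 2019. arXiv:1803.09808.

\bibitem{Dav} E.~B.~Davies. \emph{Heat Kernels and Spectral Theory}. Cambridge University Press, 1989.

\bibitem{DLM} L.~Desvillettes, Th.~Lepoutre and A.~Moussa. Entropy, duality, and cross diffusion. \emph{SIAM J. Math. Anal.}, 46:820--853, 2014.

\bibitem{DLMT} L.~Desvillettes, Th.~Lepoutre, A.~Moussa and A.~Trescases. On the entropic structure of reaction-cross diffusion systems. \emph{Comm. Partial Differential Equations}, 40:1705--1747, 2015. Numbering as in arXiv:1410.7377.

\bibitem{DM} H.~Dietert and A.~Moussa. Persisting entropy structure for nonlocal cross-diffusion systems. arXiv:2101.02893, 2021.

\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes}. De Gruyter, second edition, 2011.

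\bibitem{GV1} G.~Galiano and J.~Velasco. Well-posedness of a cross-diffusion population model with nonlocal diffusion. arXiv:1905.04004, 2019.

\bibitem{GV2} G.~Galiano and J.~Velasco. Convergence of solutions of a rescaled evolution nonlocal cross-diffusion problem to its local diffusion counterpart. arXiv:2110.10636, 2021.

\bibitem{HJP} P.~Hirvonen, A.~J\"ungel and A.~Pollino. Superlinear nonlocal diffusion systems for multispecies populations: well-posedness and discrete chain rules. arXiv:2609.09921, 2026.

\bibitem{JZ} A.~J\"ungel and A.~Zurek. A discrete boundedness-by-entropy method for finite-volume approximations of cross-diffusion systems. arXiv:2105.05476, 2021.

\bibitem{LM} Th.~Lepoutre and A.~Moussa. Entropic structure and duality for multiple species cross-diffusion systems. \emph{Nonlinear Anal.}, 159:298--315, 2017. arXiv:1609.08503.

\bibitem{Ouh} E.~M.~Ouhabaz. \emph{Analysis of Heat Equations on Domains}. Princeton University Press, 2005.

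\bibitem{PS} M.~Pierre and D.~Schmitt. Blowup in reaction-diffusion systems with dissipation of mass. \emph{SIAM J. Math. Anal.}, 28:259--269, 1997.

\bibitem{SKT} N.~Shigesada, K.~Kawasaki and E.~Teramoto. Spatial segregation of interacting species. \emph{J. Theoret. Biol.}, 79:83--99, 1979.

\bibitem{Tad} E.~Tadmor. The numerical viscosity of entropy stable schemes for systems of conservation laws.~I. \emph{Math. Comp.}, 49:91--103, 1987.

\end{thebibliography}

\end{document}
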